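\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The optimal rate of quasi-regularity for sequences\\ and security game schedules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A defender who patrols targets with prescribed frequencies $p_i$ wants the gaps between her visits to each target to be nearly equal. A sequence is \emph{$K$-quasi-regular} if the longest gap of each symbol is at most $K$ times its shortest gap. Kempe, Schulman and Tamuz proved that random $2$-quasi-regular sequences always exist and give optimal play in a security game. Frisch, Hann-Caruthers and Vahidi Ferdowsi obtained deterministic ones, and showed that $K$ can be made to approach $1$ as the largest frequency $\delta$ approaches $0$.

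We determine the rate: the best $K$ that can be guaranteed is $1+\Theta(\delta^{2/3})$. The upper bound holds symbol by symbol and needs no assumption on the frequencies. For every probability vector, there is a deterministic sequence with these frequencies in which every gap of every symbol $i$ is $1/p_i+O(p_i^{-1/3})$. A Fourier-analytic lower bound shows that the exponent is optimal.

We also determine, up to a constant factor, how much of this regularity can be guaranteed in a random sequence that must remain $2$-quasi-regular. As a further consequence, pinwheel instances with smallest period $m$ are schedulable up to density $1-O(m^{-2/3})$, improving on $1-O(m^{-1/2})$.
\end{abstract}

\section{Introduction}

In the security game of Kempe, Schulman and Tamuz~\cite{KST}, a defender moves among targets of values $\alpha_i$, taking one unit of time per move. An attacker who knows her mixed strategy picks a target $i$ and a time interval of some length $t$. He collects $\alpha_i t$ unless she visits $i$ during that interval. Irregular visits help the attacker, so the game leads to a question of independent interest: given frequencies $p_i$ summing to $1$, how evenly can all symbols be spread through one sequence?

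Call the distance between successive occurrences of a symbol a \emph{gap}. A sequence is \emph{$K$-quasi-regular} if any two gaps of the same symbol have ratio at most $K$. The main theorem of~\cite{KST} provides a random $2$-quasi-regular sequence for any frequencies. With $p_i=\alpha_i\le 1/2$, such a sequence is optimal for the defender.

The frequencies $(\frac12,\frac13,\frac16)$ rule out any universal constant below $2$, but one expects to do better when the frequencies are small. Let $K(\delta)$ be the best ratio that can be guaranteed when all $p_i\le\delta$. A bound of $1+O(\delta\sqrt{n\log M})$ was proved in~\cite[Theorem 6.1]{KST} for $n$ sufficiently small rational frequencies with common denominator $M$. It deteriorates as $n$ or $M$ grows, so it does not bound $K(\delta)$. The strongest results we know are due to Frisch, Hann-Caruthers and Vahidi Ferdowsi~\cite{FHV}. They showed that $K=2$ is achieved by deterministic sequences on finite alphabets, and that $K(\delta)\to1$ as $\delta\to0$. Their theorem states no rate.

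\subsection{Our Main Result}

We show (Theorem~\ref{thm:upper}) that every probability vector, finite or countable, is the frequency vector of a deterministic sequence in which
\[
 \bigl|\,g-1/p_i\,\bigr|\le C\,p_i^{-1/3}\qquad\text{for every symbol $i$ and every gap $g$ of $i$.}
\]
Here $C$ is an absolute constant. Thus symbol $i$ has gap ratio $1+O(p_i^{2/3})$, whatever the other frequencies are. We also prove a matching lower bound (Theorem~\ref{thm:lower}), which applies even to random sequences. Together they give
\[
 K(\delta)=1+\Theta(\delta^{2/3}).
\]

The exponent has the following heuristic explanation. Suppose that all symbols have periods of order $N$, and that gaps may have relative error $\eps$. A symbol then needs about $1/\eps$ periods to change its phase completely, so each choice of phases must balance the load for about $1/\eps$ periods. Discrepancy theory balances this many constraints with error about $\eps^{-1/2}$, however many symbols there are. Clearing a backlog of that size changes a gap by a relative amount $\eps^{-1/2}/N$. This equals $\eps$ when $\eps=N^{-2/3}$.

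\subsection{Optimal Defender Strategies}

For frequent symbols, the bound above does not give a ratio of $2$. In fact, the two guarantees are incompatible: requiring ratio $2$ of all symbols can force an arbitrarily rare symbol to be irregular.

We identify what can be retained. Let $q(\theta)$ be the total frequency of the symbols with $p_i\le\theta$. Theorem~\ref{thm:two} gives one random sequence in which, for every $\theta$, each of these symbols has gap ratio at most
\[
 \min\Bigl\{2,\ 1+C'\bigl(\theta/q(\theta)\bigr)^{2/3}\Bigr\}.
\]
This contains the existence statement of the main theorem of~\cite{KST}, and the sequence is still optimal for the defender. The second term is tight up to the constant $C'$ (Proposition~\ref{prop:tight}).

Our results are existence theorems. We have not optimized constants, and we make no claims about running time.

\subsubsection*{Related Work}

Tijdeman~\cite{Tij} constructed sequences in which the number of occurrences of $i$ up to time $t$ is within $1$ of $p_it$. This allows a gap to be off by an amount of order $1/p_i$. Assigning ideal visit times to integer slots through Hall's Theorem is an idea used in~\cite{Tij,KST,FHV}, and grouping symbols of comparable frequency appears in~\cite{FHV}. We use both. Our new ingredient is a family of slowly drifting phases, chosen at many scales by discrepancy minimization.

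To choose them, we use the partial coloring method of Beck~\cite{Beck} and Spencer~\cite{Spencer}, in the form given by Lovett and Meka~\cite{LM}. Our balancing lemma adapts Srinivasan's bound for sparse set systems~\cite{Sri} to Lipschitz functions. Fixing one binary digit at a time is reminiscent of the rounding in~\cite{LSV}. Our lower bound uses Hilbert's inequality in the manner of Montgomery and Vaughan's mean value estimates~\cite{MV}.

The \emph{Pinwheel Problem}~\cite{HMRTV} prescribes only an upper bound $a_i$ on the gaps of each symbol $i$. Kawamura~\cite{Kaw} proved that density $\sum_i 1/a_i\le5/6$ suffices for integer $a_i$. He conjectured that $1-\frac{m-1}{m(m+1)}$ suffices when $m=\min_i a_i$; the case $m=4$ was recently settled in~\cite{FGOW}. For large $m$, the best bound we know is $1-O(m^{-1/2})$, due to G\k{a}sieniec et al.~\cite{Gas}. Corollary~\ref{cor:pinwheel} improves the exponent to $2/3$.

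\section{Preliminaries}

All constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\subsection{Sequences and Gaps}

A \emph{frequency vector} $p=(p_i)$ has positive entries summing to $1$. A \emph{sequence} is a map $s$ from $\Z$ to the alphabet in which each symbol occurs infinitely often in both directions. It has frequencies $p$ if the proportion of $i$ among $s_0,\dots,s_{T-1}$ tends to $p_i$ for every $i$. Symbol $i$ is \emph{$K$-quasi-regular} if all its gaps lie in $[b,Kb]$ for some $b$.

\emph{Random sequences} are always shift-invariant. For them, having frequencies $p$ means that $\Pr[s_0=i]=p_i$, and the gap bounds must hold almost surely with a non-random $b$. In both settings, counting occurrences in a long window gives $b\le1/p_i\le Kb$. Hence every gap $g$ of a $K$-quasi-regular symbol satisfies
\begin{equation}\label{eq:ratio}
 |p_ig-1|\le K-1 .
\end{equation}

Over a finite alphabet, a one-sided sequence $(s_t)_{t\in\N}$ with bounded gaps yields a random sequence with the same frequencies and gap bounds. Shift it by a uniformly random amount less than $T$, and take a subsequential weak limit as $T\to\infty$. The gap bounds survive because they amount to forbidding finitely many words. We call this the \emph{stationary version} of $s$.

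\subsection{Partial Colorings and Matchings}

The next lemma is the Main Partial Coloring Lemma of~\cite{LM}, with its approximation parameter sent to $0$ by compactness.

\begin{lemma}[Lovett and Meka]\label{lem:LM}
Let $v_1,\dots,v_J\in\R^r$ and $x\in[-1,1]^r$, and let $c_1,\dots,c_J\ge0$ satisfy $\sum_j\exp(-c_j^2/16)\le r/16$. Then there is an $x'\in[-1,1]^r$, with at least $r/2$ coordinates equal to $\pm1$, such that $|\langle x'-x,v_j\rangle|\le c_j\|v_j\|_2$ for all $j$.
\end{lemma}

We also need a known fact about doubly stochastic matrices (see Isbell~\cite{Isbell}).

\begin{lemma}\label{lem:match}
Let $Q$ be a non-negative matrix with countably many rows and columns, each summing to $1$. Then there is a bijection from the rows to the columns that uses only positive entries of $Q$.
\end{lemma}

\begin{proof}
In the $n$th row, retain finitely many positive entries with sum at least $1-3^{-n}$. Any $r$ rows retain mass at least $r-1/2$, so their retained entries meet at least $r$ columns. Hall's Theorem holds for countable families of finite sets~\cite{Hall}, and gives an injection from rows to columns along positive entries. By symmetry, there is also one from columns to rows. The Schr\"oder--Bernstein construction yields a bijection that uses only pairs from these two injections.
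\end{proof}

\section{A Nearly Regular Deterministic Sequence}\label{sec:upper}

In this section, we prove our main theorem.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that for every frequency vector $p$, on a finite or countable alphabet, some sequence with frequencies $p$ has the following property: every gap $g$ of every symbol $i$ satisfies
\[
 |g-1/p_i|\le Cp_i^{-1/3}.
\]
In particular, symbol $i$ is $(1+O(p_i^{2/3}))$-quasi-regular. Moreover, the proportion of $i$ in a window tends to $p_i$ as its length grows, uniformly in the position of the window.
\end{theorem}

We first outline the construction; the subsections below define each step.

\begin{construction}\label{con:one}\leavevmode
\begin{enumerate}
\item For $\ell\ge0$, let \emph{class $\ell$} be the finite set of symbols with $8^\ell\le1/p_i<8^{\ell+1}$.
\item Give each symbol an increasing \emph{phase} $\phi_i\colon\R\to\R$, using Proposition~\ref{prop:class} for each class. The $j$th occurrence of $i$ is smeared around the time at which $\phi_i$ equals $j$.
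\item Reparametrize time so that the smeared occurrences have total density exactly $1$.
\item Assign the occurrences to integer slots using Lemma~\ref{lem:match}.
\end{enumerate}
\end{construction}

\subsection{Slowly Drifting Phases}

Fix a class $\ell$ and write $A=8^\ell$. Thus $1/(8A)<p_i\le1/A$ throughout the class, and $2^{-2\ell}=A^{-2/3}$.

Let $\Lambda$ be the continuous function that equals $1$ on $[0,1]$, vanishes outside $(-\frac12,\frac32)$, and is linear on the two remaining intervals. Its integer translates sum to at most $2$, and at almost every point exactly one of them has non-zero slope. For each \emph{level} $k=1,\dots,2\ell$, put
\[
 L_k=32k^2\,2^{-k}A^{5/3}.
\]
Given signs $\sigma_{i,k,\nu}\in\{\pm1\}$ for $\nu\in\Z$, define
\[
 \phi_i(t)=p_it+\sum_{k=1}^{2\ell}2^{-k-1}\sum_{\nu\in\Z}\sigma_{i,k,\nu}\,\Lambda(t/L_k-\nu).
\]
For each $t$, only finitely many signs matter. Let $V_i$ be uniform on $[-2^{-2\ell-1},2^{-2\ell-1}]$, and define the smoothed counting function
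\[
 N_i(t)=\E_{V_i}\lfloor\phi_i(t)+V_i\rfloor .
\]

\begin{lemma}\label{lem:phase}\leavevmode
\begin{enumerate}
\item For any signs, $|\phi_i(t)-p_it|\le1$. The function $\phi_i$ is piecewise linear, with slopes between $p_i(1-\frac12A^{-2/3})$ and $p_i(1+\frac12A^{-2/3})$, and hence in $[\frac1{16A},\frac2A]$. This remains true if some levels are omitted.
\item Fix $t$ and $0\le k\le2\ell$. Suppose that the signs of levels greater than $k$ are uniform, and independent of each other, of $V_i$, and of the other signs. Then the law of $\phi_i(t)+V_i$ is a mixture of uniform distributions on intervals of length $2^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Level $k$ changes the value of $\phi_i$ by at most $2^{-k}$, and its slope by at most $2^{-k}/L_k=A^{-5/3}/(32k^2)$. The slope changes sum to at most $A^{-5/3}/16\le\frac12p_iA^{-2/3}$. This proves Part 1.

For Part 2, select in each level $k'>k$ the sign with index $\nu=\lfloor t/L_{k'}\rfloor$. Its coefficient in $\phi_i(t)$ is exactly $2^{-k'-1}$. The selected terms and $V_i$ add up to a uniform variable on $[-2^{-k-1},2^{-k-1}]$. Now condition on all other signs.
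\end{proof}

\subsection{Balancing One Class}

The main step is to make the load of a class nearly uniform at all time scales.

\begin{proposition}\label{prop:class}
The signs of class $\ell$ can be chosen so that the function $S_\ell(t)=\sum_{i\text{ in class }\ell}(N_i(t)-p_it)$ satisfies, for all $t,t'$,
\[
 |S_\ell(t)-S_\ell(t')|=O\Bigl(A^{1/3}\min\{1,|t-t'|/A\}^{2/5}\Bigr).
\]
\end{proposition}

We use the following lemma, proved in Appendix~\ref{app:balance}. Its bound does not depend on the number of functions.

\begin{lemma}\label{lem:balance}
Let $m$ be a positive integer and $1\le w\le m$. Let $g_1,\dots,g_n\colon\R\to[-1,1]$ be $1$-Lipschitz functions that vanish outside $(0,m)$. Suppose that each $g_i$ vanishes identically on all but at most $w$ of the \emph{cells} $[0,1],\dots,[m-1,m]$. Then there are signs $\sigma_i$ such that $G=\sum_i\sigma_ig_i$ satisfies, for all $x,y$,
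\[
 |G(x)-G(y)|=O\Bigl(\sqrt w\,\log(2m/w)\,\min\{1,|x-y|\}^{2/5}\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
Start with independent uniform signs, and fix them in stages, in the order $(1,\text{even})$, $(1,\text{odd})$, $(2,\text{even})$, and so on. A stage fixes $\sigma_{i,k,\nu}$ for all $i$ in the class and all $\nu$ of the given parity.

We track the expectation of $\lfloor\phi_i(t)+V_i\rfloor$ over $V_i$ and the signs not yet fixed. After the last stage, it is $N_i(t)$. Before the first stage, it is $p_it-\frac12$. This follows from Lemma~\ref{lem:phase}(2) with $k=0$, because $\E\lfloor Y\rfloor=\E Y-\frac12$ when $Y$ is uniform on an interval of length $1$. So, up to an additive constant, $S_\ell$ is the sum over all stages and all $i$ of the changes in these expectations.

Consider a stage at level $k$. The sign $\sigma_{i,k,\nu}$ affects $\phi_i$ only on
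\[
 I_\nu=\bigl((\nu-\tfrac12)L_k,\ (\nu+\tfrac32)L_k\bigr),
\]
and these intervals are disjoint for $\nu$ of one parity. Let $H^\pm(t)$ be the tracked expectation at the start of the stage, further conditioned on $\sigma_{i,k,\nu}=\pm1$. Put $g_{i,\nu}=(H^+-H^-)/2$, which vanishes outside $I_\nu$. The stage changes the expectation for symbol $i$ by exactly $\sum_\nu\sigma_{i,k,\nu}g_{i,\nu}$, where $\nu$ runs over the given parity.

Divide $I_\nu$ into $m=64k^2A^{2/3}$ cells of length $a=2^{-k}A$. We check the three hypotheses of Lemma~\ref{lem:balance}, with $a$ as the unit of length.

\emph{Size.} Flipping the sign changes $\phi_i(t)$ by at most $2^{-k}$, so $|g_{i,\nu}|\le1/2$.

\emph{Lipschitz constant.} Let $t<t'$ and $d=2(t'-t)/A$. For all signs, $\phi_i(t)\le\phi_i(t')\le\phi_i(t)+d$. If $Y$ is uniform on $[y,y+2^{-k}]$, then
\[
 \E\bigl(\lfloor Y+d\rfloor-\lfloor Y\rfloor\bigr)\le2^k\int_y^{y+1}\bigl(\lfloor z+d\rfloor-\lfloor z\rfloor\bigr)\,dz=2^kd .
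\]
By Lemma~\ref{lem:phase}(2), it follows that $0\le H^\pm(t')-H^\pm(t)\le2(t'-t)/a$. Hence $g_{i,\nu}$ is $(1/a)$-Lipschitz.

\emph{Sparsity.} Let $\psi$ be $\phi_i$ with the levels $k,\dots,2\ell$ omitted; this function is already fixed. We always have $|\phi_i(t)+V_i-\psi(t)|<2^{1-k}$. So $g_{i,\nu}(t)=0$ unless $\psi(t)$ is within $2^{1-k}$ of an integer. The slopes of $\psi$ lie in $[\frac1{16A},\frac2A]$, and $L_k/A\ge32$. Therefore at most $4L_k/A+3\le5L_k/A$ integers are relevant on $I_\nu$. Each accounts for a time interval of length at most $2^{2-k}\cdot16A=64a$, which meets at most $66$ cells. Since $L_k/A=2^{-k-1}m$, we may take
\[
 w=\min\{1,\,165\cdot2^{-k}\}\cdot m .
\]

We have $w\ge1$, $\sqrt w=O(k2^{-k/2}A^{1/3})$ and $\log(2m/w)=O(k)$. Apply Lemma~\ref{lem:balance} separately for each $\nu$, and let $G=\sum_\nu\sum_i\sigma_{i,k,\nu}g_{i,\nu}$ be the total change in this stage. At most two values of $\nu$ contribute to $G(t)-G(t')$, so
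\begin{align*}
 |G(t)-G(t')|&=O\Bigl(k^22^{-k/2}A^{1/3}\min\{1,2^k|t-t'|/A\}^{2/5}\Bigr)\\
 &=O\Bigl(k^22^{-k/10}A^{1/3}\min\{1,|t-t'|/A\}^{2/5}\Bigr).
\end{align*}
The series $\sum_kk^22^{-k/10}$ converges, so summing over the stages completes the proof.
\end{proof}

\subsection{From Phases to Slots}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose the signs of every class as in Proposition~\ref{prop:class}, and let
\[
 F(t)=\sum_i\bigl(N_i(t)-N_i(0)\bigr)=t+\sum_\ell\bigl(S_\ell(t)-S_\ell(0)\bigr).
\]
For every $h>0$,
\[
 \sum_{\ell\ge0}2^\ell\min\{1,h/8^\ell\}^{2/5}
 =\sum_{8^\ell\le h}2^\ell+h^{2/5}\sum_{8^\ell>h}8^{-\ell/15}=O(h^{1/3}).
\]
Hence $F$ is finite, and for all $t$ and all $h\ge0$,
\begin{equation}\label{eq:F}
 F(t+h)-F(t)=h+O(h^{1/3}).
\end{equation}
In particular, $F$ is continuous and maps onto $\R$. It is non-decreasing because every $N_i$ is.

For $j\in\Z$, let $X_{i,j}=\phi_i^{-1}(j-V_i)$ be the smeared time of the $j$th occurrence of $i$. We have $X_{i,j}\le t$ if and only if $j\le\lfloor\phi_i(t)+V_i\rfloor$. Thus, for $t<t'$,
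\[
 \sum_{i,j}\Pr[t<X_{i,j}\le t']=F(t')-F(t).
\]
The laws of the $X_{i,j}$ therefore add up to the Stieltjes measure $dF$, whose image under $F$ is Lebesgue measure. Consequently, the matrix
\[
 Q_{(i,j),z}=\Pr\bigl[\lfloor F(X_{i,j})\rfloor=z\bigr]\qquad(z\in\Z)
\]
has all row and column sums equal to $1$. Let $(i,j)\mapsto z_{i,j}$ be the bijection from Lemma~\ref{lem:match}, and place symbol $i$ in the slots $z_{i,j}$.

Fix a symbol $i$, and let $A=8^\ell$ for its class $\ell$. Since the bijection uses positive entries, there are real numbers $y_{i,j}$ with
\[
 z_{i,j}=\lfloor F(y_{i,j})\rfloor,\qquad|\phi_i(y_{i,j})-j|\le\tfrac12A^{-2/3}\le\tfrac12 .
\]
The $y_{i,j}$ are non-decreasing in $j$, and hence so are the $z_{i,j}$. The latter are distinct, so the gaps of $i$ are exactly the differences $z_{i,j+1}-z_{i,j}$. By Lemma~\ref{lem:phase}(1),
\[
 y_{i,j+1}-y_{i,j}=\frac{1+O(A^{-2/3})}{p_i}=\frac1{p_i}+O(p_i^{-1/3}).
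\]
Now \eqref{eq:F} gives $z_{i,j+1}-z_{i,j}=1/p_i+O(p_i^{-1/3})$, as claimed.

Lemma~\ref{lem:phase}(1) also gives $y_{i,j}=j/p_i+O(1/p_i)$. So, for all $j$ and all $r\ge1$,
\[
 z_{i,j+r}-z_{i,j}=r/p_i+O\bigl(1/p_i+(r/p_i)^{1/3}\bigr).
\]
This shows that $i$ has frequency $p_i$, uniformly over windows.

Finally, if $Cp_i^{2/3}\le1/2$, then the gap ratio of $i$ is at most $1+4Cp_i^{2/3}$. Otherwise $p_i=\Omega(1)$ and all gaps of $i$ lie between $1$ and $O(1)$, so the ratio is again $1+O(p_i^{2/3})$.
\end{proof}

\section{Tightness of the Exponent}\label{sec:lower}

Next, we show that Theorem~\ref{thm:upper} is optimal up to the constant, even when all frequencies are comparable.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that for every integer $N\ge2$, some frequency vector $p^{(N)}$ with entries in $[\frac2{5N},\frac1N]$ has the following property. If there is a sequence in which every gap $g$ of every symbol $i$ satisfies $|p^{(N)}_ig-1|\le\eps$, then $\eps\ge cN^{-2/3}$.

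Consequently, every deterministic or random $K$-quasi-regular sequence with frequencies $p^{(N)}$ has $K\ge1+cN^{-2/3}$.
\end{theorem}

Let $M=\lfloor N^{2/3}\rfloor$, so that $1\le M<N$. The vector $p=p^{(N)}$ has $N-M$ \emph{background} symbols of frequency $1/N$. It also has $2M$ \emph{special} symbols, indexed by $j\in\{\pm1,\dots,\pm M\}$, of frequencies
\[
 p_j=\frac1N\Bigl(\frac12+\frac j{10M}\Bigr).
\]
These frequencies sum to $1$. The idea is that the special symbols oscillate at rates too different to cancel one another, while the background is too rigid to absorb their oscillations.

Fix a sequence as in the theorem; we may assume that $\eps\le1/2$. Write $e(x)=\exp(2\pi\sqrt{-1}\,x)$. Enumerate the occurrences of symbol $i$ in increasing order as $(z_{i,r})_{r\in\Z}$. Let $\phi_i$ be the function with $\phi_i(z_{i,r})=r$ that is linear between occurrences. For special $j$, put $f_j(t)=e(\phi_j(t))$.

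\begin{lemma}\label{lem:small}
For all real $t$, we have $\bigl|\sum_jf_j(t)\bigr|=O(\eps N)$.
\end{lemma}

\begin{proof}
Fix, once and for all, a smooth function $\chi$ with compact support in $(0,\frac45)$ such that $\chi(\xi)=1/\xi$ on $[\frac25,\frac35]$. Then $h(x)=\int\chi(\xi)e(x\xi)\,d\xi$ is a Schwartz function. For real $\theta$ and $\omega>0$, Poisson summation gives
\begin{equation}\label{eq:poisson}
 \sum_{r\in\Z}h\Bigl(\frac{\theta-r}\omega\Bigr)=\omega\sum_{n\in\Z}\chi(n\omega)e(n\theta)=
 \begin{cases}e(\theta)&\text{if }\frac25\le\omega\le\frac35,\\ 0&\text{if }\omega\ge1.\end{cases}
\end{equation}

Fix a symbol $i$, and let $\omega=Np_i\le1$ and $x_r=(\phi_i(t)-r)/\omega$. The slopes of $\phi_i^{-1}$ are the gaps of $i$. Hence $(t-z_{i,r})/N=(1+\eta_r)x_r$ for some $|\eta_r|\le\eps$. By the Mean Value Theorem,
\[
 |h((1+\eta_r)x_r)-h(x_r)|\le\eps|x_r|\sup_{|y|\ge|x_r|/2}|h'(y)|=O\Bigl(\frac\eps{1+x_r^2}\Bigr).
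\]
The $x_r$ are at least $1$ apart, so these errors sum to $O(\eps)$. By \eqref{eq:poisson},
\[
 \sum_rh\Bigl(\frac{t-z_{i,r}}N\Bigr)=O(\eps)+
 \begin{cases}f_i(t)&\text{if $i$ is special,}\\ 0&\text{otherwise.}\end{cases}
\]
Sum this over the $N+M<2N$ symbols. Every integer is occupied exactly once, so the left side becomes $\sum_{z\in\Z}h((t-z)/N)$. This is $0$, by \eqref{eq:poisson} with $\omega=N$.
\end{proof}

\begin{lemma}\label{lem:large}
We have $\sup_t\bigl|\sum_jf_j(t)\bigr|^2\ge2M-80\pi\eps M^2$.
\end{lemma}

\begin{proof}
Write $\phi_j'=p_j+u_j$. Almost everywhere, $|u_j|\le2\eps p_j\le2\eps/N$. Let $\langle\cdot\rangle$ denote the average over $[0,T]$. Integrating the derivative of the bounded function $f_j\overline{f_k}$ gives, as $T\to\infty$,
\[
 (p_j-p_k)\langle f_j\overline{f_k}\rangle=-\langle(u_j-u_k)f_j\overline{f_k}\rangle+o(1).
\]
Since $p_j-p_k=(j-k)/(10MN)$, we obtain
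\[
 \Bigl\langle\bigl|\textstyle\sum_jf_j\bigr|^2\Bigr\rangle
 =2M-10MN\displaystyle\Bigl\langle\sum_{j\ne k}\frac{(u_jf_j)\overline{f_k}-f_j\overline{(u_kf_k)}}{j-k}\Bigr\rangle+o(1).
\]
Hilbert's inequality (see~\cite{MV}) states that $|\sum_{j\ne k}x_j\overline{y_k}/(j-k)|\le\pi\|x\|_2\|y\|_2$ for complex vectors indexed by integers. Applying it twice bounds the inner sum on the right, at almost every $t$, by $2\pi\cdot(2\eps/N)\cdot2M$. Now let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $\eps\ge1/(80\pi M)$, we are done. Otherwise, Lemmas~\ref{lem:small} and~\ref{lem:large} give $\sqrt M=O(\eps N)$, so again $\eps=\Omega(N^{-2/3})$. The statement about $K$ follows from \eqref{eq:ratio}, applied to a sample path in the random case.
\end{proof}

Taking $N=\max\{2,\lceil1/\delta\rceil\}$ and using Theorem~\ref{thm:upper}, we conclude that $K(\delta)=1+\Theta(\delta^{2/3})$ for $0<\delta\le1$.

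\section{An Optimal Defender Strategy with Nearly Regular Visits}\label{sec:two}

By~\cite[Theorem 3.1]{KST}, if the target values sum to $1$ and are at most $1/2$, then any $2$-quasi-regular random sequence with $p_i=\alpha_i$ is optimal for the defender. In this section, we make such a sequence as regular as possible on its rare symbols. Recall that $q(\theta)=\sum_{j:\,p_j\le\theta}p_j$.

\begin{theorem}\label{thm:two}
There is an absolute constant $C'$ such that for every frequency vector $p$ on a finite alphabet, some random sequence with frequencies $p$ has the following property. For every $\theta>0$, every symbol $i$ with $p_i\le\theta$ is $K$-quasi-regular for
\[
 K=\min\bigl\{2,\ 1+C'(\theta/q(\theta))^{2/3}\bigr\}.
\]
In particular, the whole sequence is $\min\{2,\,1+C'(\max_ip_i)^{2/3}\}$-quasi-regular.
\end{theorem}

We round the frequent symbols to powers of two, following~\cite[Lemma 4.3]{KST}. We then lay them out so that the unused slots are evenly spread.

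For $t=\sum_dt_d2^d\in\N$ written in binary, let $v(t)=\sum_dt_d2^{-d-1}$ be the van der Corput sequence. All intervals below are half-open. A dyadic interval of length $2^{-d}$ in $[0,1)$ pulls back under $v$ to a residue class modulo $2^d$. (This is equivalent to the tree encoding in~\cite{FHV}.) We need a variant of the classical discrepancy bound for $v$.

\begin{lemma}\label{lem:vdc}
Let $J\subseteq[0,1)$ be an interval of length $\rho>0$. Among any $L\ge1$ consecutive elements of $\N$, the number of $t$ with $v(t)\in J$ is $\rho L+O(\log(2+\rho L))$.
\end{lemma}

\begin{proof}
Let $d=\lceil\log_2L\rceil$, and consider the maximal dyadic subintervals of $J$ that have length at least $2^{-d}$. There are at most two of each length, and hence $O(\log(2+\rho L))$ in total. Each receives its proportional share of the $L$ points up to an error of $1$. The rest of $J$ is covered by two dyadic intervals of length $2^{-d}\le1/L$. It therefore contributes at most $2$ both to the count and to $\rho L$.
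\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\delta_0>0$ be a small absolute constant, chosen below. Call $i$ \emph{light} if $p_i\le\theta\le\delta_0q(\theta)$ for some $\theta$, and \emph{heavy} otherwise. Let $\rho$ be the total frequency of the light symbols. If $\theta\le\delta_0q(\theta)$, then all symbols counted by $q(\theta)$ are light. Therefore
\begin{equation}\label{eq:light}
 p_i\le\theta\le\delta_0q(\theta)\quad\Longrightarrow\quad p_i/\rho\le\theta/q(\theta)\le\delta_0 .
\end{equation}

\emph{Heavy symbols.} For heavy $i$, choose $m_i\ge1$ with $2^{-m_i}<p_i\le2^{1-m_i}$. The heavy part of $p$ is a convex combination of vertices of the polytope
\[
 \Bigl\{x:\ 2^{-m_i}\le x_i\le2^{1-m_i}\text{ for all heavy }i,\ \ \textstyle\sum_ix_i=1-\rho\Bigr\}.
\]
Fix a vertex $x$. At most one of its coordinates, say $x_{i_0}$, lies strictly inside its range. All other coordinates are powers of two.

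Assign to each heavy $i$ a subinterval of $[0,1)$ of length $x_i$, as follows. Starting from $0$ and moving right, place the symbols with $x_i\ge2^{1-m_{i_0}}$ in non-increasing order of length, followed by $i_0$. Starting from $1$ and moving left, place the remaining heavy symbols in non-increasing order of length. If there is no $i_0$, place all heavy symbols on the left, in the same order. What remains is a single interval $J$ of length $\rho$. Put $s_t=i$ whenever $v(t)$ lies in the interval of $i$. By Lemma~\ref{lem:vdc}, symbol $i$ then has frequency $x_i$.

Each $i\ne i_0$ receives a dyadic interval, because the length placed before it on its side is a multiple of $x_i$. So all its gaps equal $1/x_i$. The interval of $i_0$ starts at a multiple of $2^{1-m_{i_0}}$. It therefore contains a dyadic interval of length $2^{-m_{i_0}}$ and lies inside one of twice that length. In both cases, every gap of a heavy symbol $i$ is $2^{m_i-1}$ or $2^{m_i}$.

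\emph{Light symbols.} Suppose that $\rho>0$, and let $t_0<t_1<\cdots$ be the slots with $v(t)\in J$. For $h\ge1$ and $L=t_{r+h}-t_r$, Lemma~\ref{lem:vdc} gives $|h-\rho L|=O(\log(2+\rho L))$. It follows first that $\rho L=O(h)$, and then that
\begin{equation}\label{eq:free}
 \rho\,(t_{r+h}-t_r)=h+O(h^{1/3}).
\end{equation}
Let $s'$ be the sequence from Theorem~\ref{thm:upper} for the frequencies $p_i/\rho$ of the light symbols, and put $s_{t_r}=s'_r$. Each light $i$ then has frequency $p_i$. Its gaps in $s'$ are $\rho/p_i+O((\rho/p_i)^{1/3})$. By \eqref{eq:free}, each of its gaps $g$ in $s$ satisfies
\begin{equation}\label{eq:lightgap}
 |p_ig-1|\le C_1(p_i/\rho)^{2/3},
\end{equation}
where $C_1$ is absolute and in particular independent of $x$ and $\delta_0$. Choose $\delta_0$ so that $C_1\delta_0^{2/3}\le1/3$.

\emph{Mixing.} Choose the vertex $x$ at random according to the convex combination, and take the stationary version of the resulting sequence. This random sequence has frequencies $p$. None of the gap bounds depends on $x$. So heavy symbols are $2$-quasi-regular. By \eqref{eq:light} and \eqref{eq:lightgap}, a light symbol $i$ has gap ratio at most $1+3C_1(p_i/\rho)^{2/3}\le2$.

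Now let $p_i\le\theta$. If $\theta\le\delta_0q(\theta)$, then $i$ is light, and \eqref{eq:light} bounds its ratio by $1+3C_1(\theta/q(\theta))^{2/3}$. Otherwise, $2\le1+\delta_0^{-2/3}(\theta/q(\theta))^{2/3}$. Hence $C'=\max\{3C_1,\delta_0^{-2/3}\}$ suffices.
\end{proof}

The dependence on $\theta/q(\theta)$ cannot be improved, however small $q(\theta)$ is. In particular, ratio $2$ cannot in general be combined with the bound of Theorem~\ref{thm:upper}.

\begin{proposition}\label{prop:tight}
Let $k\ge0$ and $N\ge2$, and consider the frequency vector $(2^{-1},\dots,2^{-k},\,2^{-k}p^{(N)})$. Let $\theta=2^{-k}/N$, so that $q(\theta)=2^{-k}$. Suppose that a random sequence with these frequencies is $2$-quasi-regular, and that all its symbols of frequency at most $\theta$ are $K$-quasi-regular. Then $K\ge1+c\,(\theta/q(\theta))^{2/3}$.
\end{proposition}

\begin{proof}
We use induction on $k$; the case $k=0$ is Theorem~\ref{thm:lower}. For $k\ge1$, the gaps of the first symbol are integers in some interval $[b,2b]$. So they are either all at most $2$ or all at least $2$. Accordingly, the events $s_t=1$ and $s_{t+1}=1$ almost surely either cover the sample space or are disjoint. Each has probability $1/2$, so in both cases exactly one of them occurs almost surely. Thus symbol $1$ occupies one parity class.

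Condition on this being the odd class, and consider $(s_{2t})_{t\in\Z}$. This sequence is shift-invariant. All remaining frequencies are doubled and all gaps are halved, so it is an instance for $k-1$ with the same gap ratios.
\end{proof}

\section{Ergodic Schedules and Pinwheel Schedules}

Optimality in~\cite{KST} refers to an attacker whose gain is linear in the length of the attack. Theorem~\ref{thm:upper} gives a guarantee that does not refer to his utility function.

Let the defender visit target $s_t$ at time $t+U$, where $s$ is a random sequence with frequencies $p$ and $U$ is independent and uniform on $[0,1]$. Let $P_i(t)$ be the probability that an attack of length $t$ on target $i$ goes undetected. The expected number of visits during the attack is $p_it$. Hence $P_i(t)\ge\max\{0,1-p_it\}$ for every such $s$.

\begin{corollary}
For every frequency vector $p$ on a finite alphabet, there is an ergodic random sequence with frequencies $p$ such that for all $i$ and all $t\ge0$,
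\[
 P_i(t)\le\max\{0,1-p_it\}+Cp_i^{2/3}.
\]
Moreover, $P_i(t)=\max\{0,1-p_it\}$ whenever $|t-1/p_i|>Cp_i^{-1/3}$.
\end{corollary}

\begin{proof}
Take any ergodic measure on the orbit closure of the sequence from Theorem~\ref{thm:upper}. The gap bounds hold on the whole orbit closure. So do the frequencies, because they are attained uniformly.

If $t<1/p_i-Cp_i^{-1/3}$, then the attack meets at most one visit, so $P_i(t)=1-p_it$. If $t>1/p_i+Cp_i^{-1/3}$, then it meets at least one, so $P_i(t)=0$. In between, $P_i(t)\le Cp_i^{2/3}$, because $P_i$ is non-increasing and at most $1$.
\end{proof}

\begin{corollary}\label{cor:pinwheel}
Let $a_1,\dots,a_n\ge m$ be positive integers with $\sum_i1/a_i\le1-Cm^{-2/3}$. Then there is a sequence in which each symbol $i$ occurs in every window of $a_i$ consecutive slots.
\end{corollary}

\begin{proof}
Let $\beta=\sum_i1/a_i$, and apply Theorem~\ref{thm:upper} with $p_i=1/(\beta a_i)$. Every gap of $i$ is at most $\beta a_i+C(\beta a_i)^{1/3}\le a_i(\beta+Cm^{-2/3})\le a_i$.
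\end{proof}

\section{Future Work}

Like the sequence in the main theorem of~\cite{KST}, the sequence of Theorem~\ref{thm:two} is random and in general not ergodic. We do not know whether a deterministic sequence can meet the same bounds. One approach is to carry out the gluing of~\cite{FHV} while keeping the slots of the light symbols evenly spread.

Our constants are large, so for moderate $\delta$ the bound $K(\delta)\le2$ remains the better one. It would be interesting to find the exact asymptotics of $K(\delta)-1$, and a simple online rule that attains the optimal order.

Finally, Theorem~\ref{thm:lower} constrains gaps from both sides, and so does not apply to the Pinwheel Problem. There, Kawamura's conjecture predicts that the exponent $2/3$ in Corollary~\ref{cor:pinwheel} can be raised to $1$.

\appendix
\section{Proof of Lemma~\ref{lem:balance}}\label{app:balance}

We first reduce the claim to linear constraints. The \emph{tests of depth $0$} are the functionals $G\mapsto G(u)$ for integers $1\le u\le m$. For $d\ge1$, the \emph{tests of depth $d$} are
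\[
 G\mapsto G(u2^{-d})-G((u-1)2^{-d}),\qquad 1\le u\le m2^d .
\]
It suffices to find signs such that
\begin{equation}\label{eq:tests}
 |T(G)|\le D\,2^{-2d/5}\quad\text{for every $d$ and every test $T$ of depth $d$,}
\end{equation}
with $D=O(\sqrt w\log(2m/w))$. To see this, put $x_d=2^{-d}\lfloor2^dx\rfloor$. Telescoping and continuity give $|G(x)-G(x_d)|=O(D2^{-2d/5})$. With $d=0$, this shows that $\sup|G|=O(D)$, which handles $|x-y|>1/2$. If $2^{-d-1}<|x-y|\le2^{-d}$ with $d\ge1$, then $x_d$ and $y_d$ are equal or adjacent multiples of $2^{-d}$. Hence $|G(x)-G(y)|=O(D2^{-2d/5})=O(D|x-y|^{2/5})$.

A test of depth $d$ has $|T(g_i)|\le2^{-d}$. So tests with $2^{3d/5}\ge n$ satisfy \eqref{eq:tests} with $D=1$ for all signs. Only finitely many tests remain.

We start from the fractional coloring $0\in[-1,1]^n$ and apply Lemma~\ref{lem:LM} in rounds, each time to the set $R$ of coordinates not yet equal to $\pm1$. Let $r=|R|$, and let $v_T=(T(g_i))_{i\in R}$. Discard the tests with $v_T=0$. For each $i$, at most $w2^d$ tests of depth $d$ are non-zero on $g_i$. Therefore, at depth $d$,
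\begin{equation}\label{eq:norms}
 \|v_T\|_2^2\le r4^{-d},\qquad\sum_{T\text{ of depth }d}\|v_T\|_2^2\le rw2^{-d}.
\end{equation}
We want the round to change each test of depth $d$ by at most $\Delta2^{-2d/5}$. For this we use the thresholds $c_T=\Delta2^{-2d/5}/\|v_T\|_2$, or smaller ones. There are two cases.

\begin{enumerate}
\item Suppose that $r\le w$. Using $\exp(-c^2/16)\le512/c^4$ and \eqref{eq:norms},
\[
 \sum_T\exp(-c_T^2/16)\le\frac{512}{\Delta^4}\sum_{d\ge0}2^{8d/5}\cdot r4^{-d}\cdot rw2^{-d}=O(r^2w/\Delta^4).
\]
This is at most $r/16$ for a suitable $\Delta=O((rw)^{1/4})$.

\item Suppose that $r>w$. Let $d_0\ge0$ be the largest integer with $m(2^{d_0}-1)\le r/32$, so that $2^{-d_0}\le\min\{1,64m/r\}$. There are at most $r/32$ tests of depth less than $d_0$, and we give them threshold $0$. Using $\exp(-c^2/16)\le16/c^2$, the other tests contribute at most
\[
 \frac{16}{\Delta^2}\sum_{d\ge d_0}2^{4d/5}\cdot rw2^{-d}=O(rw2^{-d_0/5}/\Delta^2).
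\]
This is at most $r/32$ for a suitable $\Delta=O(\sqrt w\,2^{-d_0/10})$.
\end{enumerate}

In both cases, Lemma~\ref{lem:LM} applies with
\[
 \Delta=O\Bigl(\sqrt w\cdot\min\bigl\{(r/w)^{1/4},\ 1,\ (m/r)^{1/10}\bigr\}\Bigr).
\]
Each round at least halves $r$, so the process ends with a full choice of signs. The values of $\Delta$ for the rounds with $r>m$, and for those with $r<w$, are dominated by geometric series with sum $O(\sqrt w)$. There are $O(\log(2m/w))$ other rounds, each with $\Delta=O(\sqrt w)$. Adding these bounds proves \eqref{eq:tests}.\qed

\end{document}
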